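\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Length thresholds in pattern avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pattern $p$ is $q$-avoidable if some infinite word over $q$ letters has no factor that is the image of $p$ under a non-erasing morphism. Ochem and Pinlou, and independently Blanchet-Sadri and Woodhouse, proved that a pattern with $k$ variables is 3-avoidable once its length reaches $2^k$. We go below this length. For every $q\ge3$, we show that the length from which all avoidable patterns with $k$ variables are $q$-avoidable is $2^{k-\Theta(2^q/q)}$, for $k$ large in terms of $q$. In particular, for avoidable patterns and three letters, $2^k$ can be lowered by a constant factor. The largest index of an avoidable pattern with $k$ variables and length at least $2^{k-d}$, over all $k$, is $\log_2d+\log_2\log_2d+O(1)$.
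\end{abstract}

%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%

A \emph{pattern} is a non-empty word whose letters are called \emph{variables}. A word \emph{avoids} the pattern $p$ if it has no factor $h(p)$ with $h$ a non-erasing morphism. The pattern is \emph{$q$-avoidable} if some infinite word over $q$ letters avoids it, and \emph{avoidable} if this holds for some $q$. The least such $q$ is the \emph{avoidability index} $\lambda(p)$. The avoidable patterns were characterized in~\cite{BEM,Zimin}.

We study how the length of a pattern controls its index. After earlier work of Bell and Goh~\cite{BellGoh} and Rampersad~\cite{Rampersad}, the following was proved by Ochem and Pinlou and by Blanchet-Sadri and Woodhouse.

\begin{theorem}[\cite{BW,OP}]\label{th:OP}
Let $p$ be a pattern with $k$ variables.
\begin{itemize}
\item[(a)] If $|p|\ge2^k$, then $\lambda(p)\le3$.
\item[(b)] If $|p|\ge3\times2^{k-1}$, then $\lambda(p)=2$.
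\end{itemize}
\end{theorem}

Both bounds are tight, but for different reasons. The extremal patterns $AA$, $AABAA,\dots$ for (b) have index 3. The extremal patterns $A$, $ABA$, $ABACABA,\dots$ for (a) are unavoidable, so they give no information on the number of letters needed for the avoidable patterns of length less than $2^k$. Our main result deals with these patterns.

\begin{theorem}\label{th:main}
Let $p$ be an avoidable pattern with $k$ variables.
\begin{itemize}
\item[(a)] If $|p|\ge(1-2^{-17})\,2^k$, then $\lambda(p)\le3$.
\item[(b)] If $q\ge22$ and $|p|\ge2^{\,k-2^{q-11}/q}$, then $\lambda(p)\le q$.
\end{itemize}
\end{theorem}

The order $2^q/q$ in the exponent is best possible.

\begin{theorem}\label{th:lower}
For all $q\ge2$ and $k\ge2^{q+11}/q$, there is an avoidable pattern $p$ with $k$ variables such that $|p|\ge2^{\,k-2^{q+11}/q}$ and $\lambda(p)>q$.
\end{theorem}

For $3\le q\le21$ we have $2^q/q<2^{17}$. So Theorem~\ref{th:main} shows that the length $2^{k-2^{q-34}/q}$ suffices for every $q\ge3$, and we obtain the following.

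\begin{corollary}\label{cor}
The following hold, with absolute implied constants.
\begin{itemize}
\item[(a)] For $q\ge3$ and $k\ge2^{q+11}/q$, the length from which every avoidable pattern with $k$ variables is $q$-avoidable is $2^{k-\Theta(2^q/q)}$.
\item[(b)] For $d\ge2$, the largest index of an avoidable pattern with $k$ variables and length at least $2^{k-d}$, over all $k$, is $\log_2d+\log_2\log_2d+O(1)$.
\end{itemize}
\end{corollary}

Let us compare this with what is known below the length $2^k$.
\begin{itemize}
\item A pattern is \emph{doubled} if none of its variables appears exactly once. Ochem~\cite{Ochem16} extended Theorem~\ref{th:OP}.(a) by proving that every doubled pattern is 3-avoidable. We use this theorem, and our work is on the patterns with no doubled factor.
\item For arbitrary avoidable patterns, there are upper bounds linear in $k$~\cite{BMT}, such as Melnichuk's bound $2k+4$~\cite{Melnichuk}. The bound of Corollary~\ref{cor}.(b) does not depend on $k$. With $d=k$, it applies to all avoidable patterns.
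\item Ochem~\cite{OchemIndices} recently proved that finite indices are unbounded. His examples have index $\log_2\log_2k+O(1)$. The proof of Theorem~\ref{th:lower} builds on his construction and gives exponentially larger indices.
\end{itemize}

Section~\ref{sec:prelim} contains the tools common to both upper bounds. Parts (a) and (b) of Theorem~\ref{th:main} are proved in Sections~\ref{sec:3} and~\ref{sec:q}, which are independent of each other. Theorem~\ref{th:lower} is proved in Section~\ref{sec:lower}.

%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%

Positions in words start at $0$, and $w[m,n)$ is the factor of $w$ at the positions $m,\dots,n-1$. The number of variables of a pattern $f$ is $v(f)$.

A \emph{layout} of $p$ is given by a starting position in $\mathbb Z$ and a length $\ell_X\ge1$ for every variable $X$. The letters of $p$ then correspond to consecutive intervals of integers, which we call the \emph{copies} of the variables. An \emph{occurrence} of $p$ in $w$ is a layout in which all the copies of each variable $X$ carry the same factor $h(X)$ of $w$.

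Let $\nu(n)$ be the exponent of $2$ in $n$, with $\nu(0)=\infty$. The \emph{ruler word} is $\nu(1)\nu(2)\nu(3)\cdots=01020103\cdots$, and $Z_s$ is its prefix of length $2^s-1$. Zimin~\cite{Zimin} proved that a pattern is unavoidable if and only if it occurs in the ruler word.

\subsection{A criterion for unavoidability}

The next lemma turns congruences between copies into an occurrence in the ruler word. The idea of distinguishing one position in each block comes from the classical proofs of avoidability, see e.g.~\cite{BMT}.

\begin{lemma}\label{lem:crit}
Let $\rho:\mathbb Z\to\mathbb N$ have period $P$, and let $y$ be such that $\rho(y+1)\cdots\rho(y+P-1)$ is a factor of the ruler word. Suppose that $p$ has a layout and a set $H$ of variables with the following properties.
\begin{itemize}
\item[(i)] For $X\notin H$, the copies of $X$ are disjoint from $y+P\mathbb Z$ and carry the same factor of $\rho$.
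\item[(ii)] For $X\in H$, the copies of $X$ start at congruent positions modulo some $M_X=2^{e_X}P$, where $e_X\ge0$ is an integer.
\item[(iii)] $\sum_{X\in H}(\ell_X+P)/M_X<1$.
\end{itemize}
Then $p$ is unavoidable.
\end{lemma}

\begin{proof}
Call the position $y+iP$ the \emph{gate} of index $i$. For $X\in H$, the indices of the gates in the copies of $X$ lie in at most $\ell_X/P+1$ classes modulo $2^{e_X}$. By (iii), the union of all these classes has density less than $1$. Choose an integer $t$ outside this union such that the gate $t$ is to the left of the layout. If $i$ and $i'$ are corresponding gates in two copies of $X\in H$, then $i\equiv i'\not\equiv t\pmod{2^{e_X}}$, so $\nu(i-t)=\nu(i'-t)$.

Write $Z_s=u\,\rho(y+1)\cdots\rho(y+P-1)\,u'$ for some $s$. In the part of $\rho$ to the right of the gate $t$, replace the letter at each gate $i$ by the word $u'\,(s+\nu(i-t))\,u$. The result is the ruler word without its prefix $u$. All the copies of a given variable have become the same non-empty word, so $p$ occurs in the ruler word.
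\end{proof}

\subsection{Rigid words}

Let $L\ge2$ and $M\ge8L^3$ be integers. An infinite word is \emph{$(L,M)$-rigid} if, for every $J\ge0$, any two equal factors of length at least $2^JL$ start at congruent positions modulo $16^JM$. For $\ell\ge L$, we put $M(\ell)=16^JM$, where $2^JL\le\ell<2^{J+1}L$. Thus $M(\ell)$ divides the distance between equal factors of length $\ell$, and
\begin{equation}\label{eq:rigid}
M(\ell)\ge\max\{M,\ell^3\}.
\end{equation}
We will obtain rigid words from a word that spells out its own positions.

\begin{lemma}\label{lem:tau}
For every $m\ge3$, there is an infinite binary word $\tau_m$ with the following property. For every $J\ge0$, if two equal factors of length $2^{J+2}$ start at congruent positions modulo $2^m$, then they start at congruent positions modulo $2^{m+4J}$.
\end{lemma}

\begin{proof}
For $n=4i+e$ with $i\ge1$ and $0\le e\le3$, let $\tau_m(n)$ be the binary digit of $n$ of weight $2^{m+4\nu(i)+e}$. The first four letters are arbitrary. Suppose that the distance $\delta$ between the two factors is divisible by $2^{m+4j+e}$, where $0\le j<J$ and $0\le e\le3$. The first factor contains a position $n=4i+e$ with $\nu(i)=j$. Since $2^{j+1}$ divides $\delta/4$, we have $n+\delta=4i'+e$ with $\nu(i')=j$. Hence $n$ and $n+\delta$ have the same digit of weight $2^{m+4j+e}$, and so $2^{m+4j+e+1}$ divides $\delta$. The lemma follows by induction on $4j+e$.
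\end{proof}

\subsection{Chains of factors}

Let $p$ have no doubled factor. Every non-empty factor $f$ of $p$ then has a \emph{split} $f=f'Xf''$, where the variable $X$ appears in neither of the \emph{sides} $f'$ and $f''$. By induction, $|f|<2^{v(f)}$, so the \emph{deficiency}
$$d(f)=v(f)-\log_2(|f|+1)$$
is non-negative. The split is \emph{perfect} if each side contains all the variables of $f$ other than $X$.

A \emph{chain} is a sequence $\varepsilon=f_0,f_1,\dots,f_n=p$ of factors at fixed places in $p$, such that $f_{i-1}$ is a side of a chosen split of $f_i$. The variables of $f_i$ that are not in $f_{i-1}$ are \emph{introduced} at step $i$. A variable is \emph{regular} if it is introduced by a perfect split, and \emph{exceptional} otherwise. A perfect split introduces exactly one variable.

\begin{lemma}\label{lem:chain}
There is a chain with at most $4d(p)$ exceptional variables such that $d(f_i)\le d(p)$ for every $i$.
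\end{lemma}

\begin{proof}
We build the chain downwards from $p$. Consider a split $f=f'Xf''$, and note that $(|f'|+1)+(|f''|+1)=|f|+1$. If the split is perfect, we take a longest side. Its deficiency is at most $d(f)$.

Otherwise, both sides miss at least one variable of $f$ and one of them misses at least two. Since $2^{-3/4}+2^{-3/2}<1$, some side $g$ satisfies $|g|+1\ge2^{-3e/4}(|f|+1)$, where $e=v(f)-v(g)$. We take this side. The step introduces $e$ exceptional variables and $d(g)\le d(f)-e/4$. We conclude by summing over the steps, since $d(\varepsilon)=0$.
\end{proof}

In a rigid word, one long variable forces all the later regular variables to be long.

\begin{lemma}\label{lem:growth}
Consider a chain with at most $E$ exceptional variables and an occurrence of $p$ in an $(L,M)$-rigid word. Suppose that $f_s$ has a variable of length $\ell\ge L$ with $\ell^2\ge2^{v(f_s)+E+2}$. Then every regular variable introduced at a step $i>s$ is at least twice as long as every variable of $f_{i-1}$.
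\end{lemma}

\begin{proof}
Let $X$ be the $t$-th regular variable introduced after step $s$, say at step $i$. Let $Y$ be a longest variable of $f_{i-1}$. By induction on $t$, we have $\ell_Y\ge2^{t-1}\ell$. Since $v(f_i)\le v(f_s)+E+t$, this gives $\ell_Y^2\ge2^{v(f_i)+1}>2|f_i|$. The variable $Y$ appears on both sides of $X$ in $f_i$, so~\eqref{eq:rigid} gives
$$\ell_Y^3\le|h(f_i)|\le|f_i|\,\ell_Y+\ell_X\le\ell_Y^3/2+\ell_X.$$
Hence $\ell_X\ge\ell_Y^3/2\ge2\ell_Y$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{3-avoidable patterns}\label{sec:3}
%%%%%%%%%%%%%%%%%%%%%

This section proves Theorem~\ref{th:main}.(a). We need two known results.

\begin{lemma}[Cassaigne~\cite{Cassaigne}, see also~\cite{OR2}]\label{lem:cas}
There is an infinite ternary word that does not contain both $uvu$ and $vuv$ as factors for any non-empty words $u$ and $v$.
\end{lemma}

\begin{lemma}[{Ochem~\cite[Lemma~8]{OchemUnd}}]\label{lem:code}
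For every $m\ge1$, there is a morphism $g$ from $2^m$ letters to three letters that preserves square-freeness and maps the letters to distinct words of length $18(8m+1)$, called blocks. Moreover, in any concatenation of blocks, every occurrence of a block starts at a block boundary.
\end{lemma}

\subsection{Two ternary words}

We apply Lemma~\ref{lem:code} with $m=64$ to the letters $i$ and $i^*$, where $i$ ranges over the integers modulo $2^{63}$. The blocks have length $N=9234$. Put $L=4N<2^{16}$.

We define two families $\mathcal S$ and $\mathcal D$ of words $B_0B_1B_2\cdots$, and we call the $B_i$ blocks as well. If $32\nmid i$, then $B_i=g(i)$. If $32\mid i$, then $B_i$ is a \emph{site}, and a bit selects it among two words of the same length.
\begin{itemize}
\item In $\mathcal S$, the two words are $g(i)$ and $g(i^*)$.
\item In $\mathcal D$, we fix a factor $bab$ of $g(i)$, where $a$ and $b$ are distinct letters, and replace it by $baab$ or by $babb$. Such a factor exists, since otherwise the square-free ternary word $g(i)$ would have period 3.
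\end{itemize}
In either family, let $P$ be the total length of $2^{63}$ consecutive blocks, and let $w$ be the word whose sequence of bits is $\tau_{58}$. The choice of the family will depend on $p$.

\begin{claim}\label{cl:rigid3}
Equal factors of $w$ of length at least $L$ start at congruent positions modulo $P$. Moreover, $w$ is $(L,M)$-rigid with $M=P/2^{24}$.
\end{claim}

\begin{proof}
A factor of length $L$ contains a whole block $g(i)$ that is not a site. By Lemma~\ref{lem:code}, the word $g(i)$ occurs in $w$ only as a block $B_{i'}$ with $i'\equiv i\pmod{2^{63}}$. For $\mathcal D$, we see this by replacing every doubled letter of $w$ by a single one, which preserves the occurrences of the square-free word $g(i)$. This proves the first assertion.

We have $M\ge2^{39}N\ge8L^3$. For $J\le6$, the number $16^JM$ divides $P$. For $J\ge6$, a factor of length $2^JL$ contains at least $2^J/9-2\ge2^{J-4}$ whole consecutive sites. There are $2^{58}$ sites in each period $P$. So Lemma~\ref{lem:tau} gives a congruence modulo $16^{J-6}P=16^JM$.
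\end{proof}

The \emph{cut} $n$ is the point just before the position $n$. The \emph{zone} of a site is the interval from the first to the last position at which its two words differ. A cut is \emph{interior} if the positions on its two sides lie in the same zone.

Let $\ell\ge L$ and $R=\max\{P,M(\ell)\}$. Since $P$ and $M(\ell)$ are both of the form $2^eM$, they both divide $R$. For two cuts of $w$, write $n\sim n'$ if $n\equiv n'\pmod R$ and, in case the cuts are interior, their sites have the same bit. The first letter of a zone determines its bit, and so does the last letter. This gives the following properties.
\begin{itemize}
\item[(E1)] Equal factors of length at least $\ell$ start at equivalent cuts and end at equivalent cuts.
\item[(E2)] Equal factors start at equivalent cuts if and only if they end at equivalent cuts.
\item[(E3)] If $n\sim n'$, then $w[0,n)\,w[n',\infty)$ belongs to the same family as $w$.
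\end{itemize}

\subsection{The structure of the pattern}

Let $p$ be avoidable with $k$ variables and $|p|\ge(1-2^{-17})2^k$. By~\cite{Ochem16}, we may assume that $p$ has no doubled factor. Then $|p|\le2^k-1$, so $k\ge17$. Since $d(p)<1/4$, Lemma~\ref{lem:chain} gives a chain $f_0,\dots,f_k$ whose splits are all perfect. Let $X_i$ be the variable introduced at step $i$. From $d(f_{17})\le d(p)$ we get $|f_{17}|+1>2^{17}-1$, so $|f_{17}|=2^{17}-1$.

Put $z_0=\varepsilon$ and $z_i=z_{i-1}X_iz_{i-1}$. A \emph{Zimin pattern} is some $z_i$ up to renaming of the variables. Suppose that $f_{17}$ is not a Zimin pattern. Take a shortest factor $f$ of $p$ with $|f|=2^{v(f)}-1$ that is not one. The two sides of a split of $f$ are Zimin patterns on the same variables, taken in two different orders. Let $A$ and $B$ be the variables at the first place where the orders differ, and let $V$ be the Zimin pattern on the earlier variables. One side contains $(AV)(BV)(AV)$ and the other contains $(BV)(AV)(BV)$, so $\lambda(p)\le3$ by Lemma~\ref{lem:cas}.

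We may therefore assume that $f_{17}=zX_{17}z$, where $z=z_{16}$. The variables $X_1,\dots,X_{16}$ are \emph{low} and the others are \emph{high}. A low word is a possibly empty word on the low variables.

For a high variable $X$, we define integers $\alpha(X)$ and $\omega(X)$. They predict at which place of $z$ the low word before $X$ stops, and at which place the low word after $X$ starts. Put $\alpha(X_{17})=|z|$ and $\omega(X_{17})=0$. For $i>17$, the pattern $f_i$ has a factor $YuX_iu'Y'$, where $u,u'$ are low words and $Y,Y'$ are high variables of index less than $i$. Put
$$\alpha(X_i)=\omega(Y)+|u|,\qquad\omega(X_i)=\alpha(Y')-|u'|.$$
We say that $X$ \emph{fits} if $\alpha(X)$ and $\omega(X)$ lie in $[0,|z|]$ and, for every low word $u$,
\begin{itemize}
\item if $Xu$ is a factor of $p$, then $z[0,\omega(X))\,u$ is a prefix of $z$;
\item if $uX$ is a factor of $p$, then $u\,z[\alpha(X),|z|)$ is a suffix of $z$.
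\end{itemize}
These notions depend only on $p$ and its chain.

Now suppose that $p$ has an occurrence $h$ in the word $w$ of one of the two families. We use $R$ and $\sim$ with $\ell=|h(z)|\ge2^{16}-1\ge L$. Then $R\ge\ell^3$ and $R$ divides $|h(zX_{17})|$, so $\ell_{X_{17}}\ge R-\ell\ge R/2$. Lemma~\ref{lem:growth} with $s=17$ and $E=0$ gives
\begin{equation}\label{eq:high}
\ell_{X_i}\ge2^{i-18}R>\ell\qquad\text{for }i\ge17.
\end{equation}
Let $\kappa(0)<\dots<\kappa(|z|)$ be the cuts that delimit the copies of the variables in the first factor $z$ of $f_{17}$. They are distinct modulo $R$.

\begin{claim}\label{cl:ends}
Let $i\ge17$, and suppose that the high variables of index less than $i$ fit. Then $\alpha(X_i)$ and $\omega(X_i)$ lie in $[0,|z|]$. Every copy of $X_i$ starts at a cut equivalent to $\kappa(\alpha(X_i))$ and ends at a cut equivalent to $\kappa(\omega(X_i))$.
\end{claim}

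\begin{proof}
By~\eqref{eq:high} and (E1), it suffices to consider the copy in $f_i$. For $i=17$, it starts at $\kappa(|z|)$ and is followed by $h(z)$, so (E1) applies. For $i>17$, consider the factor $YuX_iu'Y'$ above. Since $Y$ and $Y'$ fit, we have $u=z[\omega(Y),\alpha(X_i))$ and $u'=z[\omega(X_i),\alpha(Y'))$. We conclude by induction and (E2).
\end{proof}

\subsection{When every high variable fits}

In this case, we take either family and show that $w$ avoids $p$. Consider an occurrence as above. Every maximal low factor of $p$ is adjacent to a high variable. By Claim~\ref{cl:ends} and (E2), every cut $n$ that delimits a copy is therefore equivalent to a unique $\kappa(c)$. Moreover, if a copy of a low variable starts at $n$, then this variable is the letter of $z$ at position $c$, and the copy ends at a cut equivalent to $\kappa(c+1)$.

Move every such cut $n$ to $n-\kappa(c)+c$, which is congruent to $c$ modulo $R$. All the copies of a high variable $X$ are modified in the same way, and their length changes by at most $\ell<\ell_X$. So we obtain a new layout of $p$. In it, the copies of $X$ have length at most $2\ell_X$ and start at congruent positions modulo $M(\ell_X)$, which is of the form $2^eR$ with $e\ge0$. Every copy of a low variable $X_i$ is now a single position, whose residue $c$ modulo $R$ satisfies $c<|z|$ and $\nu(c+1)=i-1$.

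We apply Lemma~\ref{lem:crit} with the period $R$, the map $\rho(n)=\nu((n\bmod R)+1)$, the position $y=-1$, and the set $H$ of high variables. Condition (iii) holds because~\eqref{eq:rigid} and~\eqref{eq:high} give
$$\sum_{X\in H}\frac{2\ell_X+R}{M(\ell_X)}\le\sum_{X\in H}\frac4{\ell_X^2}<1.$$
Thus $p$ is unavoidable, a contradiction.

\subsection{When some high variable does not fit}

Let $X$ be the high variable of least index that does not fit. Reversing $p$ preserves its index and exchanges the two conditions in the definition of fitting. So we may assume that $p$ has a factor $XuX_l$, with $uX_l$ low, such that $z[0,\omega(X))\,u$ is a prefix $z[0,c)$ of $z$ but $z[0,c)X_l$ is not a prefix of $z$. There are three possibilities, which depend only on the pattern.
\begin{itemize}
\item[(I)] Either $c=|z|$, or the letter of $z$ at position $c$ has index greater than $l$. Then $z[0,c)$ ends with $z_l$.
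\item[(II)] The letter of $z$ at position $c$ is $X_m$ with $m<l$, and it is preceded by $X_l$.
\item[(III)] The letter of $z$ at position $c$ is $X_m$ with $m<l$, and it is not preceded by $X_l$.
\end{itemize}
In (II) and (III), this letter $X_m$ lies in a factor $z_l$ of $z$. We take $w$ in $\mathcal S$ in cases (I) and (II), and in $\mathcal D$ in case (III).

Suppose that $p$ occurs in $w$. Put $\kappa=\kappa(c)$, $T=h(z_{l-1})$ and $C=h(X_l)$. By Claim~\ref{cl:ends} and (E2), some copy of $C$ starts at a cut equivalent to $\kappa$. By (E3), there is a word $w'$ of the same family that agrees with $w$ before $\kappa$ and has $C$ starting at $\kappa$.

In all three cases, $\kappa$ lies inside or at an end of a factor $h(z_l)=TCT$ of $w$. Its distance $\delta$ to the start of the central $C$ satisfies $0<\delta\le|TC|$. We claim that $|T|<L$ and $|C|<L$. If $|T|\ge L$, then $|TC|\ge|T|^3$ by~\eqref{eq:rigid}. So if the claim fails, then $|C|\ge\max\{L,|T|\}$. Now $M(|C|)$ divides $R$ and the distance between any two copies of $C$, so it divides $\delta$. This is impossible, because $\delta\le2|C|<|C|^3$.

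Hence the factor $TCT$ and the interval $[\kappa,\kappa+|C|)$ lie within $17$ consecutive blocks. From now on we restrict $w$ and $w'$ to these blocks, among which there is at most one site.

\paragraph{Cases (I) and (II).}
The word $w'$ contains the square $TCTC$ in case (I) and the square $CC$ in case (II). But $w'$ is the image under $g$ of a word with distinct letters, so it is square-free. This is a contradiction.

\paragraph{Case (III).}
Now $w$ and $w'$ are each obtained from the same square-free word $w_0$ by doubling at most one letter. A word that occurs twice in $w$, such as $T$, does not contain the doubled pair of $w$. It follows that \emph{this pair is the only possible square in $w$}. Indeed, a square $uu$ must have the pair across its middle. Writing $u=xu'$ with $x$ a letter, we find $u'u'$ in $w_0$, so $u'$ is empty.

Call two words \emph{comparable} if one is a prefix of the other. We use the following fact, which holds for every non-erasing morphism $h$ and all $j<l$ because $z_{l-1}$ begins and ends with $z_j$.
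\begin{itemize}
\item[($*$)] Let $V=h(z_{j-1})$. If $h(X_j)$ is a prefix of $h(X_l)$, then $h(z_{l-1}X_l)$ contains $(Vh(X_j))^2$ across the start of $h(X_l)$. If $h(X_l)$ is a prefix of $h(X_j)$, then $h(z_l)$ contains $(Vh(X_l))^2$ across the end of $h(X_l)$.
\end{itemize}

The word $A=h(X_1)$ is a prefix and a suffix of $T$. The cut $\kappa$ starts a copy of $X_m$ in one of the two factors $T$, and by (III) it is not the start of the second $T$. Let $S$ be the suffix of that $T$ starting at $\kappa$. Note that if $|S|=1$, then $S=A$.

\medskip\noindent\emph{Suppose first that $C$ starts at $\kappa$ in $w$ too.}
Then $h(X_m)$ and $C$ are comparable, and the square given by ($*$) must be the doubled pair $xx$. Thus $m=1$, and either $C=x$ is a prefix of $A$, or $A=x$ is a proper prefix of $C$. In the first case, $w_0$ contains $TT$, which is impossible. In the second case, write $C=xC'$. Then $TC'T$ is a factor of $w_0$ and an image of $z_l$. In $w$, the copy of $X_1$ at $\kappa$ is followed by $C'$. Each possible place of this copy gives a contradiction.
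\begin{itemize}
\item If it ends the first $T$, then $C'$ starts with $x$, and $w$ contains $xxx$.
\item If it ends the second $T$, then $w_0$ contains $TC'TC'$.
\item Otherwise, it is followed by a copy of some $X_j$ with $j<l$. Then $h(X_j)$ and $C'$ are comparable, and $TC'T$ contains a square by ($*$).
\end{itemize}

\noindent\emph{Suppose now that $C$ does not start at $\kappa$ in $w$.}
Then one of $w$ and $w'$ has $baab$ where the other has $babb$. The interval $[\kappa,\kappa+|C|)$ contains the position $e$ at which they differ. Since $C$ is a factor of $w$, it does not contain the doubled pair of $w'$.

Assume that $w$ has $baab$. Then the interval ends at $e$, so $C=w[\kappa,e)\,b$.
\begin{itemize}
\item If $\kappa=e$, then $C=b$. Since $T$ does not contain $aa$, the cut $\kappa$ starts a factor $T$, necessarily the first one. So $w$ contains $baTbT$, and $w_0$ contains the square $bTbT$.
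\item If $\kappa<e$, then $S$ ends before the position $e$, since it does not contain $aa$. So $S$ is a prefix of $C$, and $SS$ occurs across the start of the central $C$. This square is the pair $aa$, so $S=A=a$ and the central $C$ starts at $e$. Hence $\kappa=e-1$ and $C=ab$. As the second $T$ starts with $A$, the word $w$ contains $baaba$, and $w_0$ contains the square $baba$.
\end{itemize}

Assume finally that $w$ has $babb$. Then the interval starts at $e$. So $\kappa=e$, and $C$ is $a$ or starts with $ab$. Since $T$ does not contain $bb$, we have $S=A=b$. The letter after $S$ is $b$ while $C$ starts with $a$, so $S$ ends the second $T$. As $\kappa$ is not the start of this $T$, the word $T$ ends with $ab$. Also $CT$ starts with $ab$. So $w$ contains the square $abab$.

\medskip
Every case is contradictory, so $w$ avoids $p$. This proves Theorem~\ref{th:main}.(a).\qed

%%%%%%%%%%%%%%%%%%%%%
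\section{$q$-avoidable patterns}\label{sec:q}
%%%%%%%%%%%%%%%%%%%%%

This section proves Theorem~\ref{th:main}.(b). We put
$$r=q-2\ge20,\qquad P=2^r,\qquad L=16r,\qquad D=\lfloor2^{r-9}/r\rfloor.$$
Then $D\ge2^{q-11}/q$, $D\ge2r$ and $13D\le P/8$. Let $p$ be as in the theorem. By~\cite{Ochem16}, we may assume that $p$ has no doubled factor. Since $d(p)\le D$, Lemma~\ref{lem:chain} gives a chain with at most $4D$ exceptional variables.

Let $f$ be the first member of the chain that contains $9D$ regular variables, or $f=p$ if there is none. A variable is \emph{free} if it is exceptional or appears in $f$. There are at most $13D$ free variables, whatever the value of $k$.

We define $2^{P/4}$ candidate words. We will show that an occurrence of $p$ in a candidate allows us to recover this candidate from a short record, which involves only the free variables. As in the entropy compression argument of~\cite{OP}, there will be too few records.

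\subsection{The words $w_b$}

Put $m=2r-3$. Let $\beta$ be a binary de Bruijn word of order $m$, that is, an infinite word of period $2^m$ in which every factor of length $m$ determines its position modulo $2^m$. For $b\in\{\mathtt0,\mathtt1\}^{P/4}$, we define
$$w_b(2i)=\min\{\nu(2i),r\},\qquad w_b(4i+1)=b(i\bmod P/4),$$
$$w_b(8i+3)=\beta(i),\qquad w_b(8i+7)=\tau_m(i).$$
The even positions carry the letters $1,\dots,r$. The odd positions carry bits, which we regard as two further letters. So $w_b$ is a word over $q$ letters. A word with valuations at the even positions and addresses at the odd positions is also used in~\cite{OchemIndices}.

The word $w_b$ is $(L,P^2)$-rigid. Indeed, $P^2\ge8L^3$. Let $\delta$ be the distance between two equal factors of length at least $2^JL$. The letters $3,\dots,r$ mark the multiples of $8$, so $8\mid\delta$. The factors contain $2^{J+1}r$ consecutive letters of each of $\beta$ and $\tau_m$. The former give $2^m\mid\delta/8$, and then Lemma~\ref{lem:tau} gives $16^JP^2\mid\delta$.

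Consider an occurrence $h$ of $p$ in $w_b$. A variable $X$ is \emph{short} if $\ell_X<L$, and \emph{long} otherwise. For a long variable,~\eqref{eq:rigid} bounds $(\ell_X+P)/M(\ell_X)$ by $2/P$ if $\ell_X\le P$, and by $2/\ell_X^2$ if $\ell_X\ge P$. Therefore
\begin{equation}\label{eq:free}
\sum_{X\text{ free and long}}\frac{\ell_X+P}{M(\ell_X)}\le13D\times\frac2P\le\frac14.
\end{equation}
We say that $f$ (resp.\ $p$) is \emph{covering} if the copies of the short variables in $f$ (resp.\ in $p$) meet every class modulo $P$.

\begin{claim}\label{cl:long}
Suppose that $f\ne p$ and that $f$ is not covering. Then $f$ has a long variable, and the non-free variables, in their order of introduction, have lengths at least $2P,4P,8P,\dots$
\end{claim}

\begin{proof}
Let $n=|h(f)|$, and let $\ell$ be the largest length of a variable of $f$. Some class modulo $P$ meets the image of $f$ only in copies of long variables. This image contains at least $n/P-1$ positions of the class. A long variable $X$ has at most $1+n/M(\ell_X)$ copies in $f$, and each contains at most $\ell_X/P+1$ of these positions. Summing over the long variables of $f$ and using~\eqref{eq:free}, we get
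$$n-P\le\sum_X\Bigl(1+\frac n{M(\ell_X)}\Bigr)(\ell_X+P)\le\frac P8(\ell+P)+\frac n4.$$
This implies $n<P^2\ell\le2^D\ell$. On the other hand, $n+1\ge|f|+1\ge2^{v(f)-D}$ by Lemma~\ref{lem:chain}. Hence $\ell\ge2^{v(f)-2D}$. Since $v(f)\ge9D$, we obtain $\ell\ge P\ge L$ and $\ell^2\ge2^{v(f)+4D+2}$. The non-free variables are regular and are introduced after $f$, so Lemma~\ref{lem:growth} finishes the proof.
\end{proof}

\begin{claim}\label{cl:cover}
In every occurrence of $p$ in $w_b$, the pattern $p$ is covering.
\end{claim}

\begin{proof}
Suppose that no copy of a short variable meets $y+P\mathbb Z$. Let $\rho(n)=\min\{\nu(n),r\}$. This map has period $P$, and every factor of $\rho$ of length $P-1$ is a factor of $Z_{r+1}$. The letter $w_b(n)$ determines $\rho(n)$. So conditions (i) and (ii) of Lemma~\ref{lem:crit} hold for the set $H$ of long variables and $M_X=M(\ell_X)$.

By~\eqref{eq:free}, the free variables contribute at most $1/4$ to the sum in (iii). If there are other variables, then Claim~\ref{cl:long} applies, and they contribute at most $\sum_{t\ge1}2/(2^tP)^2<1/4$. Thus $p$ is unavoidable, contrary to our assumption.
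\end{proof}

\subsection{The record}

The \emph{record} of an occurrence consists of the following data:
\begin{itemize}
\item the position modulo $P$ at which the image of $f$ starts;
\item for every free variable $X$, whether it is long or short, together with $\ell_X\bmod P$ if it is long, and with $\ell_X$ and the sequence of the bits in $h(X)$ if it is short.
\end{itemize}

\begin{lemma}\label{lem:record}
The record of an occurrence of $p$ in $w_b$ determines $b$.
\end{lemma}

\begin{proof}
Suppose that we know the starting position modulo $P$ of a copy of a short free variable. The record then gives the bits at the odd positions of this copy. So it gives $b(i)$ whenever the copy meets the class $4i+1$ modulo $P$.

The record determines the positions modulo $P$ of all the copies in $f$. Hence it tells us whether $f$ is covering, and in that case it determines $b$.

Suppose that $f$ is not covering. Then $f\ne p$ by Claim~\ref{cl:cover}. By Claim~\ref{cl:long}, all the short variables are free, and we can find a long variable $Y$ of $f$ in the record. We compute the lengths modulo $P$ of the non-free variables in their order of introduction. If $X$ is introduced at step $i$, then $Y$ appears on both sides of $X$ in $f_i$. Choose one copy of $Y$ on each side. The distance between them is a multiple of $P$. It is also the sum of $\ell_X$ and of lengths of variables of $f_{i-1}$, with multiplicities that we read on $p$. This determines $\ell_X\bmod P$.

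We now know the positions modulo $P$ of all the copies in $p$. Since $p$ is covering, we recover $b$.
\end{proof}

\subsection{Counting the records}

A short variable contains at most $8r$ bits. So there are at most $P+L\,2^{8r+1}\le2^{9r}$ possibilities for each free variable. The number of records is at most
$$2^r\times2^{9r\times13D}<2^{128rD}\le2^{P/4}.$$
By Lemma~\ref{lem:record}, there is some $b$ such that $w_b$ contains no occurrence of $p$. This proves Theorem~\ref{th:main}.(b).\qed

%%%%%%%%%%%%%%%%%%%%%
\section{Long patterns that are not $q$-avoidable}\label{sec:lower}
%%%%%%%%%%%%%%%%%%%%%

This section proves Theorem~\ref{th:lower}. A non-empty word $x$ is \emph{repeated} in $U$ if $U$ has a factor $xyx$ with $y$ non-empty. Ochem~\cite{OchemIndices} designed a formula that occurs whenever a recurrent factor can be cut into \emph{exactly} $n$ repeated pieces. We borrow from him this scheme, the good words below, and the way to encode an equation. The new points are a pattern that allows \emph{at most} $n$ pieces, so that the factor may be short, and a bound of order $2^q/q$ on the number of pieces.

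\subsection{A factor with few pieces}

\begin{lemma}\label{lem:pieces}
Every infinite word over $q\ge2$ letters has a non-empty factor $U$ that is a concatenation of at most $2^{q+6}/q$ words, each of which is repeated in $U$.
\end{lemma}

\begin{proof}
A non-empty word is \emph{good} if each of its letters is repeated in it. A word is \emph{sparse} if it has no good factor. A non-empty sparse word has the form $u'a^eu''$, where $e\in\{1,2\}$ and $u',u''$ are sparse words without the letter $a$. By induction, a sparse word over $j$ letters has length at most $2^{j+1}-2$. The number $s_j$ of sparse words over $j$ given letters satisfies $s_0=1$ and $s_j\le1+2js_{j-1}^2\le2^{j+1}s_{j-1}^2$. By induction again, $\log_2s_j\le3\times2^j-j-3$.

Let $U$ be a shortest good factor. Then $U$ is a sparse word $u$ followed by one letter, so $|U|<2^{q+1}$. If $q\le32$, we cut $U$ into letters.

Otherwise, choose $j$ with $q/16<2^j\le q/8$. Applying the decomposition above for $q-j$ rounds cuts $u$ into at most $2^{q-j}$ sparse \emph{parts}, each with at most $j$ distinct letters. The parts are separated by fewer than $2^{q-j}$ runs of length 1 or 2. A non-empty part that is equal to another part is repeated in $U$, and we keep it as one piece. We cut the rest of $U$ into letters, which are repeated because $U$ is good.

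The parts that we cut are distinct and have length at most $q$. There are at most $q^js_j\le q^j2^{3q/8}$ of them. For $q\ge32$, we have $(j+2)\log_2q\le(\log_2q-1)\log_2q\le5q/8$. So the number of pieces is at most
\[3\times2^{q-j}+q^{j+1}2^{3q/8}\le48\times2^q/q+2^q/q\le2^{q+6}/q.\qedhere\]
\end{proof}

\subsection{The pattern}

Let $n=\lfloor2^{q+6}/q\rfloor$. We take variables $X_j,Y_j,V_j,W_j$ for $0\le j\le2n+1$ and $U_i,B_i$ for $1\le i\le n$, and we write $U_0$ for $X_0$. Consider the $3n+2$ equations
\begin{align}
U_iB_i&=U_{i-1}X_{2i-1}X_{2i}&&(1\le i\le n),\label{eq:e1}\\
V_jY_jW_j&=U_nX_{2n+1}&&(0\le j\le2n+1).\label{eq:e2}
\end{align}
For each equation $E=E'$, we take two new variables $G$ and $H$ and form the two \emph{fragments} $EGEHE$ and $E'GE'HE'$. We also form the $2n+2$ fragments $X_jY_jX_j$. Let $p_0$ be the concatenation of all the fragments, with a new variable between any two consecutive ones. It has $k_0=24n+17\le2^{q+11}/q$ variables.

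\begin{claim}
The pattern $p_0$ is avoidable.
\end{claim}

\begin{proof}
Otherwise it occurs in the ruler word. We identify the variables with their images. The \emph{rank} of a factor is its largest letter. This letter appears only once in the factor, so in a factor $xyx$ the rank of $y$ exceeds that of $x$.

Consider an equation $E=E'$, and let $s$ be the larger of the ranks of $E$ and $E'$. Both $G$ and $H$ have rank greater than $s$. Let $u$ be the suffix of $G$ after its last letter greater than $s$, and let $u'$ be the prefix of $H$ before its first such letter. In the ruler word, consecutive letters greater than $s$ are separated by $Z_{s+1}$. Hence $uEu'=Z_{s+1}=uE'u'$, and the equation holds.

Let $X_j$ have the largest rank among $X_0,\dots,X_{2n+1}$. By~\eqref{eq:e1}, no $U_i$ has a larger rank. By~\eqref{eq:e2}, neither has $Y_j$. This contradicts the presence of the factor $X_jY_jX_j$.
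\end{proof}

\begin{claim}
The pattern $p_0$ is not $q$-avoidable.
\end{claim}

\begin{proof}
A word is \emph{recurrent} if each of its factors appears infinitely often. By a standard compactness argument, the factors of any infinite word over $q$ letters include all the factors of some recurrent word. So it suffices to find $p_0$ in a recurrent word.

Let $U=u_1\cdots u_t$ be given by Lemma~\ref{lem:pieces}. We have $|U|\ge3$, and a non-empty factor of a repeated word is repeated. So we may assume that $3\le t\le n$. For $0\le i\le n$, put $c_i=\max\{1,t-1-n+i\}$ and assign $u_1\cdots u_{c_i}$ to $U_i$. In particular $X_0=u_1$ and $U_n=u_1\cdots u_{t-1}$.

For $1\le i\le n$, we have $c_{i-1}\le t-2$ and $c_i\le c_{i-1}+1$. We assign $u_{c_{i-1}+1}$ to $X_{2i-1}$ and $u_{c_{i-1}+2}$ to $X_{2i}$. Then~\eqref{eq:e1} defines a non-empty word $B_i$. We assign $u_t$ to $X_{2n+1}$, so that $U_nX_{2n+1}=U$. Every $X_j$ is repeated in $U$. This gives a factor $X_jY_jX_j$ of $U$, and non-empty words $V_j,Y_j,W_j$ that satisfy~\eqref{eq:e2}.

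All the equations hold, and their sides are factors of $U$. Recurrence now provides non-empty images for the variables $G$ and $H$, and then for the variables between the fragments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $p_{i+1}=p_iA_ip_i$, where $A_i$ is a new variable. Every $p_i$ is avoidable because it contains $p_0$. A recurrent word in which $p_i$ occurs also contains an occurrence of $p_{i+1}$, so no $p_i$ is $q$-avoidable. The pattern $p_{k-k_0}$ has $k$ variables and length at least $2^{k-k_0}\ge2^{k-2^{q+11}/q}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%

We have found the order of the exponent in the length threshold for every $q\ge3$, but not the optimal constants. Let $\gamma_q$ be the supremum of $|p|/2^{v(p)}$ over the avoidable patterns $p$ that are not $q$-avoidable. Theorem~\ref{th:OP} and its extremal patterns give $\gamma_2=3/2$ and $\gamma_3\le1$. We have shown that $\gamma_3\le1-2^{-17}$ and that $\log_2(1/\gamma_q)=\Theta(2^q/q)$ for $q\ge3$.

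Ochem and Rosenfeld~\cite{OR3} proved that $\lambda(ABCADACBA)=4$. Applying the operation $p\mapsto pXp$ repeatedly to this pattern gives $\gamma_3\ge5/8$. What is the value of $\gamma_3$? For $q\ge22$, the quantity $q\,2^{-q}\log_2(1/\gamma_q)$ lies between $2^{-11}$ and $2^{11}$. Does it converge?

\end{document}
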